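\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\def\bbR{\mathbb{R}}
\def\cH{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{\bf\Large Semiparametric Bernstein-von Mises Theorem:\\ A Short Proof of the Second Order Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the second order semiparametric Bernstein-von Mises (BvM) theorem of Yang, Cheng and Dunson (2015). The first contribution is a one-sided inequality that handles localization and normalization together, and reduces the theorem to multiplying three pointwise bounds. The posterior is never conditioned, its normalizing constant is never estimated, and no Gaussian tail probability is needed. The second contribution concerns the statement. The rate as originally printed is false: it omits the modulus of continuity of the prior density, and a term smaller than every power of $n$. We prove the theorem under its original hypotheses with these two terms restored, in a form that also removes the logarithmic factor for polynomial remainders. Two examples show that neither term can be dropped.
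\end{abstract}

\section{Introduction}

Let $X^{(n)}=(X_1,\ldots,X_n)$ be an i.i.d.\ sample from $P_0=P_{\theta_0,\eta_0}$, in a model with a target parameter $\theta\in\Theta\subset\bbR^p$ and a nuisance parameter $\eta\in\cH$. Let $\Pi$ be a prior on the pair. Credible sets for $\theta$ have a frequentist meaning when the distance
\begin{equation}\label{eq:D}
D_n=\sup_A\big|\Pi(\theta\in A|X^{(n)})-N_p\big(\theta_0+n^{-1/2}\widetilde\Delta_n,(n\widetilde I_0)^{-1}\big)(A)\big|
\end{equation}
is small. Here $A$ runs over the Borel subsets of $\bbR^p$, and the center and covariance are the efficient ones, recalled in Section~\ref{sec:pre}. First order semiparametric BvM theorems, such as those of \citet{BK} and \citet{Cas}, assert that $D_n\to0$ in probability. The main theorem of \citet[Theorem 3.1]{YCD}, henceforth YCD, gives a rate:
\begin{equation}\label{eq:printed}
D_n=O_{P_0}(S_n),\qquad S_n=R_n(n^{-1/2}\log n)+\delta_n.
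\end{equation}
In this bound $\delta_n$ controls the posterior mass outside a localization set, and $R_n$ controls the error of a quadratic expansion of the logarithm of an integrated likelihood.

Our aim is a simpler proof of this theorem. YCD condition the posterior on the localization set and pass to unnormalized integrals. They estimate these separately on an inner ball, an annulus and an exterior region, and then renormalize. Conditioning is also the usual opening of first order proofs. \citet{KV}, whose argument is used by \citet{BK}, condition both distributions on a compact set, apply Jensen's inequality, and let the set grow. The recent proofs of \citet{FNV} and \citet{Ser} likewise begin by conditioning. We replace these steps by one elementary inequality, Lemma~\ref{le:key}, in which the normalizing constant enters only through the fact that posterior probabilities are at most one. What remains is a single integral of three factors, each with a direct pointwise bound.

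The statement needs a correction, because \eqref{eq:printed} is false under the hypotheses of YCD, even for normal observations. Under exactly those hypotheses we prove
\begin{equation}\label{eq:corrected}
D_n=O_{P_0}\big(S_n+\omega(n^{-1/2}\log n)+n^{-c\log n}\big),
\end{equation}
where $\omega$ is the modulus of continuity at $\theta_0$ of the log prior density and $c>0$. Neither added term can be omitted. Our theorem yields \eqref{eq:printed} itself when, for instance, the prior density is Lipschitz at $\theta_0$ and $S_n\gtrsim n^{-1/2}$. For a general prior we determine exactly when \eqref{eq:printed} holds, provided that $S_n$ decays at most polynomially.

Several ingredients are borrowed. The closest result to Lemma~\ref{le:key} that we know is the ``fundamental estimate'' of \citet{HK} for Laplace approximations; our lemma is a localized, one-sided variant of it. Computing total variation from one side is standard, and is done in \citet{KV}. Domination by a wider Gaussian is the classical device behind dominated convergence proofs of the BvM theorem; see \citet{Mil}. The use of a remainder that is small relative to $1+n|\theta-\theta_0|^2$ appears in \citet{Cas}. Rates under other hypotheses were obtained by \citet{HM} in parametric models, by \citet{PS} for finite samples, and by \citet{Ros} in the bounded Lipschitz metric through Stein's method. None of these results is invoked in our proofs.

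Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:main} states the theorem, the one-sided inequality and two corollaries. Section~\ref{sec:egs} gives the counterexamples to \eqref{eq:printed}. Proofs are in the Appendix, whose first two subsections form the entire proof of the theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{Efficient Score and Information}

We keep the notation of YCD. The efficient score $\widetilde\ell_0$ has mean zero under $P_0$, and its covariance matrix is the efficient information $\widetilde I_0$. Put
\[
\widetilde g_n=n^{-1/2}\sum_{i=1}^n\widetilde\ell_0(X_i),\qquad \widetilde\Delta_n=\widetilde I_0^{-1}\widetilde g_n.
\]
We write $Z_n=O_{P_0}(a_n)$ if $\lim_{k\to\infty}\limsup_nP_0(|Z_n|>ka_n)=0$. Since $E_0|\widetilde g_n|^2=\operatorname{tr}\widetilde I_0$, we have $\widetilde g_n=O_{P_0}(1)$. As usual, $\theta_0$ is an interior point of $\Theta$.

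\subsection{Prior and Integrated Likelihood}

The prior for $\theta$ has a fixed Lebesgue density $\pi$, extended by zero outside $\Theta$. When $\pi$ is positive and continuous at $\theta_0$,
\[
\omega(t):=\sup_{|\theta-\theta_0|\le t}\Big|\log\frac{\pi(\theta)}{\pi(\theta_0)}\Big|\to0\quad\text{as }t\to0.
\]
The conditional prior $\Pi^\theta_{\cH}$ of $\eta$ may depend on $\theta$ and on $n$, as it does in YCD. Let $l_n$ be the log-likelihood. For a set $\cH_n\subset\cH$, the localized integrated likelihood ratio is
\[
\widetilde S_n(\theta)=\int_{\cH_n}\exp\{l_n(\theta,\eta)-l_n(\theta_0,\eta_0)\}\,d\Pi^\theta_{\cH}(\eta),
\]
a jointly measurable function of $\theta$ and the data. By Bayes' formula, as a function of the set $A$,
\begin{equation}\label{eq:bayes}
\Pi(\theta\in A,\ \eta\in\cH_n|X^{(n)})\ \propto\ \int_A\widetilde S_n(\theta)\pi(\theta)\,d\theta.
\end{equation}
The error of the quadratic expansion is
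\begin{equation}\label{eq:r}
r_n(\theta)=\log\frac{\widetilde S_n(\theta)}{\widetilde S_n(\theta_0)}-\sqrt n(\theta-\theta_0)^T\widetilde g_n+\frac n2(\theta-\theta_0)^T\widetilde I_0(\theta-\theta_0).
\end{equation}
Any assumption on $r_n$ presupposes that $0<\widetilde S_n(\theta_0)<\infty$ with probability tending to one, and we work on that event.

\section{Main Results}\label{sec:main}

\subsection{Second Order Semiparametric BvM Theorem}

The two assumptions are those of YCD. The second is a form of local asymptotic normality (LAN).

\begin{assumption}[Localization]\label{as:loc}
For some sets $\cH_n\subset\cH$ and some sequences $\delta_n\to0$ and $\epsilon_n\to0$ with $n\epsilon_n^2\to\infty$,
\[
1-\Pi(|\theta-\theta_0|\le\epsilon_n,\ \eta\in\cH_n|X^{(n)})=O_{P_0}(\delta_n).
\]
\end{assumption}

\begin{assumption}[Second order integrated LAN]\label{as:lan}
For every random sequence $\theta_n=\theta_0+o_{P_0}(1)$,
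\[
r_n(\theta_n)=O_{P_0}\big(R_n(|\theta_n-\theta_0|)\big).
\]
Here the functions $R_n\ge0$ are nondecreasing, and $\sup_{n^{-1/2}\le t\le M\epsilon_n}R_n(t)/(nt^2)\to0$ for each $M>0$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $\pi$ be positive and continuous at $\theta_0$, let $\widetilde I_0$ be invertible, and let Assumptions~\ref{as:loc} and~\ref{as:lan} hold. Write the smallest eigenvalue of $\widetilde I_0$ as $8c$. Then for every positive sequence $t_n\to0$,
\begin{equation}\label{eq:main}
D_n=O_{P_0}(\sigma_n+\delta_n),\qquad
\sigma_n=\sup_{0\le t\le t_n}e^{-cnt^2}\{R_n(t)+\omega(t)\}+e^{-cnt_n^2}.
\end{equation}
In particular, \eqref{eq:corrected} holds.
\end{theorem}

The last assertion is the case $t_n=n^{-1/2}\log n$, since the supremum is at most $R_n(t_n)+\omega(t_n)$. No relation between $t_n$ and $\epsilon_n$ is required.

The two terms missing from \eqref{eq:printed} can be traced in the proof of YCD. That proof compares an integral against the prior with one against Lebesgue measure without accounting for $\pi$, and it absorbs a term $\exp\{-C(\log n)^2\}$ into $R_n$. With $t_n=n^{-1/2}\log n$, it also uses three conditions that are not among the hypotheses:
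\begin{equation}\label{eq:tacit}
R_n(t_n)\to0,\qquad R_n(Mt_n)=O(R_n(t_n)),\qquad n\epsilon_n^2\gtrsim-\log R_n(t_n).
\end{equation}
Theorem~\ref{thm:main} needs none of the three.

\subsection{A One-Sided Inequality}

The theorem rests on the following deterministic fact. We apply it with $Q$ the joint posterior of $h=\sqrt n(\theta-\theta_0)$ and $\eta$, and with $\nu$ the normal approximation for $h$.

\begin{lemma}\label{le:key}
Let $Q$ and $\nu$ be probability measures on $\bbR^p\times\cH$ and $\bbR^p$. Suppose that, for a measurable set $H\subset\cH$, a measurable function $u:\bbR^p\to[-\infty,\infty]$ and a constant $C>0$,
\[
Q(A\times H)=C\int_Ae^u\,d\nu\quad\text{for all Borel sets }A.
\]
Then for every Borel set $B$,
\begin{equation}\label{eq:key}
\sup_A|Q(A\times\cH)-\nu(A)|\le1-Q(B\times H)+\int(1\wedge|u|)(1+1_Be^u)\,d\nu.
\end{equation}
\end{lemma}

Without localization, \citet{HK} bound the left side by $\int|e^u-1|\,d\nu$. One could condition on $B\times H$ and then use their bound, but the conditioned density vanishes off $B$, so this costs the whole tail $\nu(B^c)$. That tail is the reason for the third condition in \eqref{eq:tacit}. In \eqref{eq:key} a point outside $B$ costs only $1\wedge|u|$, which is small wherever the expansion is accurate. The factor $e^u$, which needs a growth condition, occurs only on $B$, where Assumption~\ref{as:lan} supplies one.

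\subsection{Recovery of the Original Rate}

\begin{corollary}\label{co:holder}
In the setting of Theorem~\ref{thm:main}, suppose that $\omega(t)=O(t^\beta)$ as $t\to0$, for some $\beta>0$. Then
\[
D_n=O_{P_0}(S_n+n^{-\beta/2}),
\]
so \eqref{eq:printed} holds whenever $S_n\gtrsim n^{-\beta/2}$. If moreover there are constants $C,k\ge0$ such that $R_n(sn^{-1/2})\le Cs^kR_n(n^{-1/2})$ for all $n$ and $s\ge1$, then
\[
D_n=O_{P_0}\big(R_n(n^{-1/2})+\delta_n+n^{-\beta/2}\big).
\]
\end{corollary}

The remainders that YCD give for the partially linear, generalized partially linear and Cox models are polynomials in $t$ of degree at most three with nonnegative coefficients. They satisfy $R_n(n^{-1/2})+\delta_n=O(\sqrt n\rho_n^2)$, where $\rho_n\ge n^{-1/2}$ is the contraction rate for $\eta$. Given these remainders and a prior density that is Lipschitz at $\theta_0$, the corollary yields $D_n=O_{P_0}(\sqrt n\rho_n^2)$ with no additional logarithm.

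If $\pi$ is merely continuous, its effect can be isolated. Let $N_n$ be the normal distribution in \eqref{eq:D}, and let $N_n^\pi$ be the probability measure proportional to $\pi\,dN_n$. The distance $D_n^\pi=\sup_A|N_n^\pi(A)-N_n(A)|$ depends only on $\pi$ and $N_n$.

\begin{corollary}\label{co:exact}
In the setting of Theorem~\ref{thm:main},
\[
D_n=D_n^\pi+O_{P_0}(S_n+n^{-c\log n}).
\]
Hence, if $S_n\gtrsim n^{-k}$ for some $k$, then \eqref{eq:printed} holds if and only if $D_n^\pi=O_{P_0}(S_n)$.
\end{corollary}

\section{Examples}\label{sec:egs}

This section shows that each added term in \eqref{eq:corrected} is needed. It plays no part in the proof of Theorem~\ref{thm:main}.

Let $X=(Y,Y')$, with $Y\sim N(\theta,1)$ and $Y'\sim N(\eta,1)$ independent. Take $\Theta=(-1,1)$, $\cH_n=\cH=\bbR$ and $\theta_0=\eta_0=0$. (Appending an independent coordinate with an unknown density and an independent prior makes the nuisance infinite-dimensional and changes nothing below.) Then $\widetilde I_0=1$, and $\widetilde g_n=n^{-1/2}\sum_iY_i$ and $g_n'=n^{-1/2}\sum_iY_i'$ are independent standard normal variables.

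In both examples the posterior $\mu_n$ of $h=\sqrt n\,\theta$ is proportional to $w_n\,d\nu_n$ on $\{|h|<\sqrt n\}$, where $\nu_n=N(\widetilde g_n,1)$ and $\sup_{|h|<\sqrt n}|\log w_n(h)|=O_{P_0}(1)$. Therefore
\[
\mu_n(|h|>n^{1/6})=O_{P_0}(1)\,\nu_n(|h|>n^{1/6})=O_{P_0}(e^{-n^{1/3}/8}),
\]
and Assumption~\ref{as:loc} holds with $\epsilon_n=n^{-1/3}$ and $\delta_n=e^{-n^{1/3}/8}$.

\subsection{Independent Prior}

Let $\pi(\theta)\propto1+|\theta|^\beta$ on $\Theta$, with $0<\beta\le1$, and let $\eta\sim N(0,1)$ independently. Then $r_n\equiv0$, so Assumption~\ref{as:lan} holds with $R_n\equiv1/n$, and $S_n=O(1/n)$.

Here $w_n(h)=1+b_n|h|^\beta$ with $b_n=n^{-\beta/2}$. Put $A_1=[0,1]$, $A_2=[2,3]$ and $q_j=\mu_n(A_j)/\nu_n(A_j)$. For $n\ge10$,
\[
\frac{q_2}{q_1}\ge\frac{1+2^\beta b_n}{1+b_n}\ge1+\frac{2^\beta-1}{2}\,b_n.
\]
On the event $\{|\widetilde g_n|\le1\}$, both $\nu_n(A_j)$ exceed a constant $\kappa>0$, so $|q_j-1|\le D_n/\kappa$. Thus either $D_n>\kappa/2$ or $q_2/q_1\le1+4D_n/\kappa$. In both cases
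\[
D_n\ge\frac{\kappa(2^\beta-1)}{8}\,n^{-\beta/2}.
\]
The event has fixed positive probability. So \eqref{eq:printed} fails, the term in $\omega$ cannot be removed from \eqref{eq:corrected}, and the order $n^{-\beta/2}$ in Corollary~\ref{co:holder} is attained. For $\beta<1/3$, \eqref{eq:printed} fails even with the form of remainder that YCD call typical: $R_n(t)=\sqrt n\,t^2+\sqrt n\rho_n^2$ with $\rho_n=\epsilon_n$ gives $S_n\asymp n^{-1/6}$.

\subsection{Dependent Prior}

Let $\pi$ be uniform on $\Theta$, so that $\omega$ vanishes near zero. Put $t_n=n^{-1/2}\log n$, and let $\Pi_{\cH}^\theta$ be the point mass at $n^{-1/2}1\{|\theta|>t_n\}$. Then
\[
r_n(\theta)=(g_n'-1/2)\,1\{|\theta|>t_n\},\qquad w_n(h)=\exp\{r_n(h/\sqrt n)\}.
\]
Assumption~\ref{as:lan} holds with $R_n(t)=\delta_n+1\{t>t_n\}$, because $R_n(t)/(nt^2)\le\delta_n+(\log n)^{-2}$ for $t\ge n^{-1/2}$. Thus $S_n=2e^{-n^{1/3}/8}$.

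Let $A=\{\log n<|h|<\sqrt n\}$. The event $\{|\widetilde g_n|\le1,\ g_n'\le-1/2\}$ has fixed positive probability. On it, for large $n$,
\[
\mu_n(A)\le\frac{e^{-1}\nu_n(A)}{\nu_n(|h|\le\log n)}\le\frac{\nu_n(A)}2,
\qquad\text{so}\qquad
D_n\ge\frac{\nu_n(A)}2\ge\frac16e^{-(2+\log n)^2/2}\ge n^{-\log n}.
\]
Since $S_n=o(n^{-\log n})$, the last term of \eqref{eq:corrected} is needed, up to the value of $c$.

\vskip 2em\centerline{\Large\bf APPENDIX}\vskip 1em
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Proof of Lemma \ref{le:key}}

Replacing $A$ by its complement changes the sign of $Q(A\times\cH)-\nu(A)$, so an upper bound suffices. Put $E=A\cap B$ and $a=Q(E\times H)$. Then
\[
Q(A\times\cH)-\nu(A)\le1-Q(B\times H)+a-\nu(E).
\]
Since $C\int(1_E-a)e^u\,d\nu=a-a\,Q(\bbR^p\times H)\ge0$, we have
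\[
a-\nu(E)=-\int(1_E-a)\,d\nu\le\int(1_E-a)(e^u-1)\,d\nu.
\]
As $-1\le1_E-a\le1_B$, the last integrand is at most $1-e^{-|u|}$ where $u\le0$, and at most $1_Be^u(1-e^{-|u|})$ where $u>0$. Finally, $1-e^{-|u|}\le1\wedge|u|$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{se:proof}

As in YCD, we use Assumption~\ref{as:lan} in its uniform form. With $0/0=0$,
\[
K_n:=1\vee\sup_{|\theta-\theta_0|\le\epsilon_n\vee t_n}\frac{|r_n(\theta)|}{R_n(|\theta-\theta_0|)}=O_{P_0}(1).
\]
Otherwise $P_0(K_n>k_n)\not\to0$ for some $k_n\to\infty$. Taking for $\theta_n$ a point of the ball where the ratio exceeds $k_n$, or $\theta_0$ if there is none, would then contradict the assumption.\footnote{Measurability is provided by the projection and selection theorems \citep[Theorems III.22 and III.23]{CV}: if $\Omega$ is a complete probability space and $G\subset\Omega\times\bbR^p$ is product measurable, then the projection of $G$ on $\Omega$ is measurable, and there is a measurable map on this projection whose graph lies in $G$.}

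Write $\theta_h=\theta_0+h/\sqrt n$; this change of variable preserves total variation. Let $Q$ be the posterior of $(h,\eta)$, and let $\nu=N_p(\widetilde\Delta_n,\widetilde I_0^{-1})$, with density $\varphi_n(h)\propto\exp(h^T\widetilde g_n-h^T\widetilde I_0h/2)$. By \eqref{eq:bayes} and \eqref{eq:r}, Lemma~\ref{le:key} applies with $H=\cH_n$ and
\[
u(h)=r_n(\theta_h)+\log\{\pi(\theta_h)/\pi(\theta_0)\},
\]
where $u(h)=-\infty$ if $\pi(\theta_h)=0$. For $B=\{|h|\le\sqrt n\epsilon_n\}$, the lemma and Assumption~\ref{as:loc} give
\begin{equation}\label{eq:one}
D_n\le O_{P_0}(\delta_n)+\int(1\wedge|u|)\,(1+1_Be^u)\,\varphi_n\,dh.
\end{equation}
We bound each of the three factors on all of $\bbR^p$. Write $t=|h|/\sqrt n$, and note that $|u(h)|\le K_nR_n(t)+\omega(t)$ whenever $t\le\epsilon_n\vee t_n$.

First, by definition $\sigma_ne^{c|h|^2}$ is at least $R_n(t)+\omega(t)$ if $t\le t_n$, and at least $1$ otherwise. Hence
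\begin{equation}\label{eq:f1}
1\wedge|u(h)|\le K_n\sigma_ne^{c|h|^2}.
\end{equation}

Second, let $\gamma_n\to0$ be the supremum in Assumption~\ref{as:lan} with $M=1$. For large $n$ and $h\in B$, we have $R_n(t)\le R_n(t\vee n^{-1/2})\le\gamma_n(1+|h|^2)$. Both $K_n\gamma_n$ and $\omega(\epsilon_n)$ are $o_{P_0}(1)$. So, with probability tending to one, $u(h)\le1+c|h|^2$ throughout $B$, and then
\begin{equation}\label{eq:f2}
1+1_B(h)e^{u(h)}\le4e^{c|h|^2}.
\end{equation}

Third, $h^T\widetilde I_0h/2\ge4c|h|^2$ and $h^T\widetilde g_n\le c|h|^2+|\widetilde g_n|^2/(4c)$. Hence
\begin{equation}\label{eq:f3}
\varphi_n(h)\le L_ne^{-3c|h|^2},\qquad L_n=(\det\widetilde I_0)^{1/2}e^{|\widetilde g_n|^2/(4c)}=O_{P_0}(1).
\end{equation}

Multiplying \eqref{eq:f1}--\eqref{eq:f3} shows that, with probability tending to one, the integral in \eqref{eq:one} is at most $4K_nL_n\sigma_n\int e^{-c|h|^2}dh=O_{P_0}(\sigma_n)$. \qed

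\subsection{Proof of Corollary \ref{co:holder}}

Take $t_n=n^{-1/2}\log n$ in \eqref{eq:main} and put $s=\sqrt n\,t$. Since $s^\beta e^{-cs^2}$ is bounded, $\omega$ contributes $O(n^{-\beta/2})$ to $\sigma_n$. Also $e^{-cnt_n^2}=o(n^{-\beta/2})$. The contribution of $R_n$ is at most $R_n(t_n)$, which proves the first claim. Under the additional condition it is at most $R_n(n^{-1/2})\sup_{s\ge0}(1+Cs^k)e^{-cs^2}$, which proves the second. \qed

\subsection{Proof of Corollary \ref{co:exact}}

Fix $\tau>0$ with $\omega(\tau)\le1$. Under $N_n^\pi$, the variable $h$ has density $\pi(\theta_h)\varphi_n(h)/Z_n$, where
\[
Z_n\ge e^{-1}\pi(\theta_0)\int_{|h|\le\tau\sqrt n}\varphi_n(h)\,dh=e^{-1}\pi(\theta_0)+o_{P_0}(1).
\]
Repeat Section~\ref{se:proof} with this distribution as $\nu$, with $u(h)=r_n(\theta_h)$ for $\theta_h\in\Theta$ and $u=0$ elsewhere, and with $t_n=n^{-1/2}\log n$. The bounds \eqref{eq:f1} and \eqref{eq:f2} now hold with $\omega$ replaced by zero. The bound \eqref{eq:f3} gains the factor $\pi(\theta_h)/Z_n$, and
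\[
\int\pi(\theta_h)e^{-c|h|^2}dh\le e\,\pi(\theta_0)\int e^{-c|h|^2}dh+n^{p/2}e^{-cn\tau^2}=O(1).
\]
So the marginal posterior is within $O_{P_0}(S_n+n^{-c\log n})$ of $N_n^\pi$ in total variation, and the triangle inequality gives the claim. \qed

\begin{thebibliography}{99}

\bibitem[Bickel and Kleijn(2012)]{BK}
Bickel, P.~J. and Kleijn, B.~J.~K. (2012). The semiparametric Bernstein--von Mises theorem. \emph{Ann. Statist.} 40, 206--237.

\bibitem[Castaing and Valadier(1977)]{CV}
Castaing, C. and Valadier, M. (1977). \emph{Convex Analysis and Measurable Multifunctions}. Lecture Notes in Mathematics 580. Springer.

\bibitem[Castillo(2012)]{Cas}
Castillo, I. (2012). A semiparametric Bernstein--von Mises theorem for Gaussian process priors. \emph{Probab. Theory Related Fields} 152, 53--99.

\bibitem[Franssen et~al.(2024)]{FNV}
Franssen, S., Nguyen, J. and van der Vaart, A. (2024). The Bernstein-von Mises theorem for semiparametric mixtures. arXiv:2412.00219.

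\bibitem[Helin and Kretschmann(2022)]{HK}
Helin, T. and Kretschmann, R. (2022). Non-asymptotic error estimates for the Laplace approximation in Bayesian inverse problems. \emph{Numer. Math.} 150, 521--549. arXiv:2012.06603.

\bibitem[Hipp and Michel(1976)]{HM}
Hipp, C. and Michel, R. (1976). On the Bernstein-v.~Mises approximation of posterior distributions. \emph{Ann. Statist.} 4, 972--980.

\bibitem[Kleijn and van der Vaart(2012)]{KV}
Kleijn, B.~J.~K. and van der Vaart, A.~W. (2012). The Bernstein-von-Mises theorem under misspecification. \emph{Electron. J. Stat.} 6, 354--381.

\bibitem[Miller(2021)]{Mil}
Miller, J.~W. (2021). Asymptotic normality, concentration, and coverage of generalized posteriors. \emph{J. Mach. Learn. Res.} 22. arXiv:1907.09611.

\bibitem[Panov and Spokoiny(2015)]{PS}
Panov, M. and Spokoiny, V. (2015). Finite sample Bernstein--von Mises theorem for semiparametric problems. \emph{Bayesian Anal.} 10, 665--710.

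\bibitem[Rosa(2026)]{Ros}
Rosa, P. (2026). Semiparametric Bernstein-von Mises theorems from Stein's method. arXiv:2609.37939.

\bibitem[Serra(2026)]{Ser}
Serra, P. (2026). A semi-parametric Bernstein-von Mises theorem at rate $n^{-3/2}$ for frequency estimation. arXiv:2611.00821.

\bibitem[Yang et~al.(2015)]{YCD}
Yang, Y., Cheng, G. and Dunson, D.~B. (2015). Semiparametric Bernstein-von Mises theorem: second order studies. arXiv:1503.04493.

\end{thebibliography}

\end{document}
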